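\documentclass{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sbridge}{sb}
\DeclareMathOperator{\rank}{rank}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Barile-Macchia Resolutions of Forests and Cycles]{A Short Proof of Minimality for Barile-Macchia Resolutions of Forests and Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

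\begin{abstract}
Chau and Kara proved that edge ideals of weighted oriented forests and non-classic cycles are bridge-friendly, and that their Barile-Macchia resolutions are minimal, with at most one basis element in each multidegree. We derive this theorem, for both classes and arbitrary exponents, from one short lemma about two sets of generators with the same least common multiple. The only result we assume is the Batzies-Welker theorem on Morse resolutions. We also give a short proof of Chau and Kara's comparison between Barile-Macchia and Lyubeznik resolutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Taylor resolution \cite{Tay66} of a monomial ideal has a basis element for every set of minimal generators, and most of these are usually redundant. Batzies and Welker \cite{BW02} showed how to cancel them in pairs along a \emph{homogeneous acyclic matching}. For edge ideals of forests, Barile and Macchia \cite{BM20} found a matching that leaves a minimal resolution. Chau and Kara \cite{CK} turned this construction into an algorithm that applies to any monomial ideal with ordered generators.

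The main theorem of \cite{CK} concerns edge ideals of weighted oriented forests and of \emph{non-classic} weighted oriented cycles. In its strongest form it allows arbitrary positive exponents on each edge \cite[Theorems 3.11, 3.14, 3.23, 4.5 and 4.22]{CK}. It makes two assertions. First, these ideals are \emph{bridge-friendly}: the algorithm never has to discard a pair that it has proposed. Second, the matching is \emph{Batzies-Welker}: different unmatched sets have different least common multiples. Hence the resolution is minimal, and every multigraded Betti number is $0$ or $1$. The original proof introduces the blocks of a tree, uses them to classify bridges, gaps and true gaps, and then establishes the second assertion by a case analysis. It is written for naturally oriented trees, and the other cases are handled by analogy.

Later work shortened the route to the first assertion. Chau, H\`a and Maithani showed that a failure of bridge-friendliness is witnessed by three generators \cite[Lemma 2.9 and Remark 2.12]{CHM1}, and they treated rooted hypertrees in \cite{CHM2}. Joseph, Roy and Singh extracted from this a sufficient condition on the ordering \cite[Lemma 2.2]{JRS}. These results are the closest to ours. They rest on the theory of true gaps from \cite{CK}, and they do not address the second assertion.

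In this paper, we show that the two assertions are instances of one statement (Lemma \ref{lem:key}). Take two sets with the same least common multiple, and let $m$ be the smallest generator on which they differ. For a suitable ordering, if neither set has a bridge below $m$, then their union has none. Applied to two sets competing for the same partner, this gives bridge-friendliness. Applied to two unmatched sets, it gives the Batzies-Welker property. We need no blocks and no classification of true gaps, and the graph enters only in the choice of the ordering. Forests and non-classic cycles are treated together, because in both cases the edges that can be bridges form a forest (Theorem \ref{thm:main}).

Section \ref{sec:matchings} recalls the algorithm and proves everything we need about it. Section \ref{sec:main} contains the proof of the main theorem. In Section \ref{sec:comparison}, which is independent of Section \ref{sec:main}, we reprove the comparison with Lyubeznik resolutions from \cite{CK}. Section \ref{sec:final} discusses the scope of the argument.

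\section{Barile-Macchia matchings}\label{sec:matchings}

\subsection{Preliminaries}

Let $I$ be a proper monomial ideal of $R=\Bbbk[x_1,\dots,x_N]$, where $\Bbbk$ is a field. Fix a total ordering $(>)$ on the set $\G(I)$ of its minimal monomial generators. The letters $\sigma,\tau,\rho$ denote subsets of $\G(I)$. We omit the braces around singletons and set $\lcm(\emptyset)=1$.

Let $\Gamma$ be the directed graph on the subsets of $\G(I)$ with an edge $(\sigma,\sigma\setminus m)$ whenever $m\in\sigma$. For a set $A$ of its edges, write $\Gamma^A$ for the result of reversing those edges. We call $A$ a \emph{homogeneous acyclic matching} if its edges are pairwise disjoint, the two ends of each have the same lcm, and $\Gamma^A$ has no directed cycle. A set lying on no edge of $A$ is \emph{critical}. The matching is \emph{Batzies-Welker} if distinct critical sets have distinct lcms.

\begin{theorem}[{\cite{BW02}}]\label{thm:BW}
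A homogeneous acyclic matching $A$ determines a $\mathbb{Z}^N$-graded cellular free resolution $\F_A$ of $R/I$. It has one basis element for each critical set $\sigma$, of homological degree $|\sigma|$ and multidegree $\lcm(\sigma)$. The coefficient of $\tau$ in the differential of $\sigma$ is zero unless $\Gamma^A$ has a directed path from $\sigma$ to $\tau$.
\end{theorem}

Note that along a directed path in $\Gamma^A$, each lcm divides the preceding one.

\subsection{The algorithm}

\begin{definition}
An element $m\in\sigma$ is a \emph{bridge} of $\sigma$ if $m\mid\lcm(\sigma\setminus m)$. If $\sigma$ has a bridge, we write $\sbridge(\sigma)$ for the smallest one and put $\delta(\sigma)=\sigma\setminus\sbridge(\sigma)$.
\end{definition}

We use two immediate facts without further comment: $\delta$ preserves the lcm, and a bridge of a set is a bridge of every set containing it. The following is \cite[Algorithm 2.9]{CK}, with its first two steps merged.

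\begin{algorithm}\label{alg}
Start with $A$ empty, and let $\Omega$ consist of the subsets of $\G(I)$ with three or more elements.
\begin{enumerate}
\item While $\Omega$ is nonempty, choose a member $\sigma$ of largest cardinality and delete it from $\Omega$. If $\sigma$ has a bridge, put $(\sigma,\delta(\sigma))$ into $A$, and delete $\delta(\sigma)$ from $\Omega$ if it is there.
\item Among the edges $(\sigma,\delta(\sigma))$ of $A$ with a given target, keep the one with the smallest $\sbridge(\sigma)$ and discard the others.
\end{enumerate}
\end{algorithm}

From now on $A$ denotes the output, the \emph{Barile-Macchia matching}. The ideal is \emph{bridge-friendly} with respect to $(>)$ if step (2) discards nothing. In the terminology of \cite{CK}, this says that every potentially-type-2 set is type-2.

\subsection{Primitive sets}

\begin{definition}
A set $\tau$ is \emph{primitive} if it is not in the image of $\delta$, that is, if no generator $m\notin\tau$ is the smallest bridge of $\tau\cup m$.
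\end{definition}

\begin{example}
Let $I=(m_1,m_2,m_3,m_4)$, where $m_i=x_ix_{i+1}$ and $m_1>m_2>m_3>m_4$. The sets with a bridge are $\{m_1,m_2,m_3\}$, $\{m_2,m_3,m_4\}$ and $\G(I)$. Their images under $\delta$ are $\{m_1,m_3\}$, $\{m_2,m_4\}$ and $\{m_1,m_2,m_4\}$. The other thirteen subsets are primitive.
\end{example}

The next lemma replaces the classification in \cite[Theorem 2.24]{CK}. The minimal choice in its proof comes from \cite[Proposition 2.23]{CK}.

\begin{lemma}\label{lem:primitive}
Step (1) produces exactly the edges $(\sigma,\delta(\sigma))$ for which $\sigma$ is primitive and has a bridge. Both before and after step (2), the targets of the edges are exactly the non-primitive sets.
\end{lemma}

\begin{proof}
Let $\tau$ be non-primitive, and take the smallest $m\notin\tau$ with $\sbridge(\tau\cup m)=m$. We claim that $\tau\cup m$ is primitive. Suppose that $\tau\cup m=\delta(\rho)$, and let $n=\sbridge(\rho)$. Then $n<m$, since $m$ is another bridge of $\rho$. As $\lcm(\rho)=\lcm(\tau)$, the generator $n$ is a bridge of $\tau\cup n$. It is the smallest one because $\tau\cup n\subseteq\rho$. This contradicts the choice of $m$.

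A set with a bridge has at least three elements, since no minimal generator divides another. So a primitive set $\sigma$ with a bridge starts in $\Omega$, and it can leave only by being chosen. This deletes $\delta(\sigma)$ before any set of that cardinality is chosen. By the claim, every non-primitive set is such a $\delta(\sigma)$, so it is a target and is never chosen. Finally, step (2) keeps one edge for each target.
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem 2.11]{CK}}]\label{thm:acyclic}
The set $A$ is a homogeneous acyclic matching.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:primitive}, no set is both a source and a target. A source determines its edge, and after step (2) so does a target. Thus $A$ is a matching, and it is homogeneous.

On a directed cycle of $\Gamma^A$ the lcm is constant, so every downward step deletes a bridge. An upward step $\delta(\sigma)\to\sigma$ inserts $\sbridge(\sigma)$. The next step is downward, since $A$ is a matching. It does not delete $\sbridge(\sigma)$, since that edge was reversed, so it deletes a larger generator. Number the generators $1,2,\dots$ in increasing order. Then the sum of the numbers in the current set strictly decreases in one trip around the cycle, which is absurd.
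\end{proof}

The resolution $\F_A$ is the \emph{Barile-Macchia resolution}. To state the results as in \cite{CK}, we recall one more term. A \emph{true gap} of $\tau$ is a generator $m\notin\tau$ dividing $\lcm(\tau)$ such that every bridge of $\tau\cup m$ smaller than $m$ is a bridge of $\tau$. When $\tau$ has no bridges, this just says that $m\notin\tau$ and $\sbridge(\tau\cup m)=m$. So a set without bridges is primitive if and only if it has no true gaps.

\begin{corollary}[{cf.\ \cite[Corollary 2.28 and Theorem 2.29]{CK}}]\label{cor:critical}
If $I$ is bridge-friendly with respect to $(>)$, then the critical sets are the primitive sets without bridges, and $\F_A$ is minimal.
\end{corollary}

\begin{proof}
The first statement follows from Lemma \ref{lem:primitive}. A directed path leaving a critical set therefore begins by deleting a non-bridge, which strictly lowers the lcm. By Theorem \ref{thm:BW}, no entry of a differential is a nonzero constant.
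\end{proof}

\section{Minimal Free Resolutions for Forests and Cycles}\label{sec:main}

\subsection{Nested orderings}

Let $B$ be the set of bridges of $\G(I)$ itself. It contains every bridge of every subset of $\G(I)$.

\begin{definition}\label{def:nested}
The ordering $(>)$ is \emph{nested} if, for each $n\in B$, the monomials
\[
\gcd(n,g)\qquad (g\in B,\ g>n)
\]
are totally ordered by divisibility.
\end{definition}

For squarefree ideals, and with $\G(I)$ in place of $B$, this is the hypothesis of \cite[Lemma 2.2]{JRS}. It then describes the successive removal of good leaves in the sense of \cite{HHTZ}. Restricting the condition to $B$ is what lets us include cycles.

The next lemma is the heart of the proof. Looking at the smallest place where two sets differ is an idea from \cite{BM20} and \cite[Theorem 3.14]{CK}. For two sets with the same image under $\delta$, a bridge of their union is also used in \cite[Lemma 2.9]{CHM1}.

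\begin{lemma}\label{lem:key}
Assume that $(>)$ is nested. Let $\sigma\neq\tau$ have the same lcm, and let $m$ be the smallest element of their symmetric difference $D$. If neither set has a bridge smaller than $m$, then $\sigma\cup\tau$ has none, and $\sigma$ and $\tau$ are not both primitive.
\end{lemma}

\begin{proof}
Since $\lcm(\sigma)=\lcm(\tau)$, each element of $D$ is a bridge of $\sigma\cup\tau$. Hence $D\subseteq B$.

Suppose that $n<m$ is a bridge of $\sigma\cup\tau$. Then $n\in B$ and $n\in\sigma\cap\tau$. As the ordering is nested, there is $g\in D$ such that $\gcd(n,h)\mid g$ for all $h\in D$. By symmetry, assume $g\in\sigma$. Each power $x^a$ of a variable that divides $n$ also divides some $h\in(\sigma\cup\tau)\setminus n$. Either $h\in\sigma$, or $h\in D$ and then $x^a\mid g$. In both cases $x^a\mid\lcm(\sigma\setminus n)$. Thus $n$ is a bridge of $\sigma$, a contradiction.

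Now let $\rho$ be whichever of $\sigma,\tau$ does not contain $m$. Then $m$ is a bridge of $\rho\cup m$, and it is the smallest one because $\rho\cup m\subseteq\sigma\cup\tau$. So $\rho$ is not primitive.
\end{proof}

\begin{theorem}\label{thm:nested}
If $(>)$ is nested, then $I$ is bridge-friendly with respect to $(>)$, and $A$ is a Batzies-Welker matching.
\end{theorem}

\begin{proof}
Suppose that step (1) produces two edges with the same target and with sources $\sigma\neq\tau$. These sources have the same lcm, and they are primitive by Lemma \ref{lem:primitive}. Their symmetric difference is $\{\sbridge(\sigma),\sbridge(\tau)\}$, so neither has a bridge below its smallest element. This contradicts Lemma \ref{lem:key}. Hence $I$ is bridge-friendly.

By Corollary \ref{cor:critical}, critical sets are primitive and have no bridges. By Lemma \ref{lem:key} again, no two of them have the same lcm.
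\end{proof}

\subsection{Forests and non-classic cycles}

Let $H$ be a finite simple graph whose vertices are variables of $R$. For each edge $e=\{x,y\}$ choose a monomial $m_e=x^py^q$, where the exponents $p,q\geq1$ may depend on $e$. These monomials minimally generate an ideal $J(H)$. The edge ideal of a weighted oriented graph is the special case in which an edge directed from $x$ to $y$ receives $xy^{\mathbf{w}(y)}$, where $\mathbf{w}$ is the weight function.

Following \cite{CK}, a cycle with such monomials is \emph{non-classic} if some $m_e$ does not divide the lcm of the monomials on the two adjacent edges. We can now prove the main theorem.

\begin{theorem}[Chau-Kara]\label{thm:main}
Let $H$ be a forest or a non-classic cycle, and let $I=J(H)$. There is a total ordering on $\G(I)$ for which the following hold.
\begin{enumerate}
\item[(a)] The ideal $I$ is bridge-friendly, and its Barile-Macchia matching is Batzies-Welker.
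\item[(b)] The Barile-Macchia resolution is a minimal cellular free resolution of $R/I$. Its basis is indexed by the subsets of $\G(I)$ having neither bridges nor true gaps.
\item[(c)] The Betti number $\beta_{r,\mathbf{a}}(R/I)$ is $1$ if one of these subsets has cardinality $r$ and lcm $\mathbf{x}^{\mathbf{a}}$, and is $0$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
The edges $e$ with $m_e\in B$ form a forest $F$. Indeed, if $H$ is a cycle, each generator is coprime to all the others except its two neighbors, so being non-classic means that some generator lies outside $B$.

Root each component of $F$, and order the generators so that, within each component, edges nearer the root are larger. Considering the endpoint farther from the root, we see that
\begin{equation}\label{eq:order}
\text{each edge of $F$ has an endpoint that lies on no larger edge of $F$.}
\end{equation}
So for each $n\in B$, the monomials in Definition \ref{def:nested} are powers of a single variable, and the ordering is nested. Theorem \ref{thm:nested} gives (a), Corollary \ref{cor:critical} gives (b), and together they give (c).
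\end{proof}

\begin{remark}
The proof applies to every ordering satisfying \eqref{eq:order}, and this includes the particular orderings used in \cite{CK}. For a rooted tree, they order the edges by distance from the root, and the farther endpoint again works. For a cycle with monomials $m_i$ on the edges $\{x_i,x_{i+1}\}$, indices modulo $t$, they take $m_1>\dots>m_t$ with $m_t\notin B$. There the endpoint $x_{i+1}$ works for $m_i$ when $i<t$.
\end{remark}

\section{A Comparison with Lyubeznik Resolutions}\label{sec:comparison}

Lemma \ref{lem:primitive} also gives a short proof of \cite[Theorem 5.13]{CK}. In this section $I$ and $(>)$ are arbitrary. Write $\sigma_{>m}=\{g\in\sigma: g>m\}$, and put
\[
L(\sigma)=\{m\in\G(I): m\mid\lcm(\sigma_{>m})\},
\qquad
m_L(\sigma)=\min L(\sigma)\ \text{ if } L(\sigma)\neq\emptyset.
\]
The Lyubeznik resolution $\F_L$ \cite{Ly88} has a basis indexed by the sets with $L(\sigma)=\emptyset$. These are the critical sets of the matching that pairs $\sigma\cup m_L(\sigma)$ with $\sigma\setminus m_L(\sigma)$ \cite{BW02}.

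\begin{remark}
For $\sigma=\{m_1>\dots>m_p\}$, the definition in \cite{CK} takes the largest $k$ such that some generator $m<m_k$ divides $\lcm(m_1,\dots,m_k)$, and lets $m_L(\sigma)$ be the smallest generator dividing that lcm. This agrees with ours. Every such $m$ lies in $L(\sigma)$, and $\ell=\min L(\sigma)$ is such an $m$ for $k=|\sigma_{>\ell}|$. So this $k$ is the largest one, and no generator smaller than $\ell$ divides the corresponding lcm.
\end{remark}

\begin{theorem}[Chau-Kara]
Suppose that no two sets $\sigma,\tau$ satisfy
\begin{equation}\label{eq:pair}
\delta(\sigma)=\delta(\tau),\qquad
\sbridge(\sigma)<\sbridge(\tau)<m_L(\tau)=m_L(\sigma),\qquad
m_L(\tau)\in\tau.
\end{equation}
Then every critical set $\tau$ of the Barile-Macchia matching has $L(\tau)=\emptyset$. Consequently, $\rank(\F_A)_i\leq\rank(\F_L)_i$ for all $i$.
\end{theorem}

\begin{proof}
First consider any $\rho$ with $L(\rho)\neq\emptyset$. The generator $m_L(\rho)$ divides the lcm of the larger elements of $\rho$. So adjoining it to $\rho$ changes neither the lcm, nor the value of $m_L$, nor the bridges smaller than $m_L(\rho)$. It follows that
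\begin{equation}\label{eq:bound}
\text{if $\rho$ is primitive, then it has a bridge and $\sbridge(\rho)\leq m_L(\rho)$.}
\end{equation}
Otherwise we would have $m_L(\rho)\notin\rho$ and $\rho=\delta(\rho\cup m_L(\rho))$.

Now suppose that $\tau$ is critical and that $\ell=m_L(\tau)$ exists. By Lemma \ref{lem:primitive}, $\tau$ is primitive, so $m=\sbridge(\tau)$ exists and $m\leq\ell$. The edge $(\tau,\delta(\tau))$ was therefore produced and then discarded. Hence there is a primitive $\sigma$ with $\delta(\sigma)=\delta(\tau)$ and $n=\sbridge(\sigma)<m$. Thus $\sigma=(\tau\setminus m)\cup n$ and $n\notin\tau$.

Since $\sigma_{>\ell}=\tau_{>\ell}$, the generator $\ell'=m_L(\sigma)$ exists and $\ell'\leq\ell$. By \eqref{eq:bound} we have $n\leq\ell'$, so $\sigma_{>\ell'}\subseteq\tau$ and $\ell'\in L(\tau)$. Hence $\ell'=\ell$, and therefore $\sbridge(\sigma\cup\ell)=n$.

If $m=\ell$, then $\tau=\delta(\sigma\cup\ell)$, although $\tau$ is primitive. If $m<\ell$, then $\sbridge(\tau\cup\ell)=m$, and the sets $\sigma\cup\ell$ and $\tau\cup\ell$ satisfy \eqref{eq:pair}. Both cases are impossible.
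\end{proof}

\section{Concluding Remarks}\label{sec:final}

We end with two further cases covered by the argument of Section \ref{sec:main}.

\begin{remark}
The proof of Theorem \ref{thm:main} uses only that $F$ is a forest. Its conclusions therefore hold for any graph in which every cycle has an edge whose monomial does not divide the lcm of all the other generators. Some hypothesis on the cycles is needed. The ordinary edge ideal of a triangle has no Batzies-Welker matching, and that of a $4$-cycle is not bridge-friendly \cite[Examples 2.30 and 2.31]{CK}.
\end{remark}

\begin{remark}
Every simplicial forest has a facet whose intersections with the other facets form a chain \cite[Corollary 3.4]{HHTZ}. Declare this facet the smallest, remove it, and repeat. This gives a nested ordering of the generators of the facet ideal, so its Barile-Macchia matching is Batzies-Welker by Theorem \ref{thm:nested}. We recover the theorem of Erey and Faridi \cite{EF} that such an ideal has at most one nonzero Betti number in each multidegree, and that this number is $1$.
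\end{remark}

\end{document}
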